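\documentclass[12pt,journal,final,onecolumn]{IEEEtran}

\makeatletter
\let\proof\@undefined
\let\endproof\@undefined
\makeatother

\usepackage{amsmath,amssymb,amsthm,bm,cite}

\newcommand{\defeq}{\triangleq}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ceil}[1]{\lceil{#1}\rceil}
\newcommand{\floor}[1]{\lfloor{#1}\rfloor}
\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\rhoLR}{\rho^{\textup{\textsf{LR}}}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}

\title{Capacity Scaling in Arbitrary Wireless Networks\\ by Linear Relaying}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Niesen, Gupta, and Shah (2007) showed that $n$ nodes placed arbitrarily,
with a minimum separation, in a square of area $n$ can support any
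permutation traffic at per-node rate $n^{1-\alpha/2-o(1)}$, where
$\alpha>2$ is the path-loss exponent. Their scheme is recursive. At each
level it schedules relay regions, quantizes signals, decodes, and
re-encodes, and slow fading requires a modified scheme.

We give a short proof of this theorem using only linear relaying. Signals
are amplified and forwarded to a hub through shrinking rings of nodes,
multiplied there by one matrix, and sent back out through the same rings.
There is no recursion, and no relay quantizes or decodes a signal. One
estimate on tall random matrices covers both directions and both fading
models. The proof recovers the original rate and outage bounds, and it
lowers the loss factor to $2^{O(\sqrt{\log n})}$.
\end{abstract}

\begin{IEEEkeywords}
Amplify-and-forward, arbitrary node placement, capacity scaling,
cooperative communication, wireless networks.
\end{IEEEkeywords}

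\section{Introduction}

Let $n$ wireless nodes lie in a square of area $n$, each with a message
for one other node, and let $\rho^*(n)$ be the largest rate at which all
the messages can be delivered. If received power decays with distance as
$r^{-\alpha}$, then $\rho^*(n)\geq n^{1-\alpha/2-o(1)}$ for every
placement in which the nodes keep a minimum distance~\cite{ngs}. The aim
of this paper is a simple proof of that fact.

\subsection{Related Work}

The study of such scaling laws began with Gupta and Kumar~\cite{gup}. For
randomly placed nodes, \"Ozg\"ur, L\'ev\^eque, and Tse~\cite{ozg} reached
the exponent $1-\alpha/2$ by hierarchical cooperation with bursty
transmission, and proved it optimal for $\alpha\in(2,3]$. Ghaderi, Xie,
and Shen~\cite{gxs} optimized that hierarchy and obtained a loss factor
$2^{O(\sqrt{\log n})}$. \"Ozg\"ur and L\'ev\^eque~\cite{ol} and
Xie~\cite{xie} observed that its inner levels can be organized as
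multiple access, with quantized observations passing through smaller and
smaller clusters to a single node. This is the closest precedent for the
first half of our scheme. All these schemes use a well-populated cluster
around each destination.

Niesen, Gupta, and Shah~\cite{ngs} removed the need for such clusters.
They route each message through a dense region, using a multiple access
phase followed by a broadcast phase, and they implement cooperation
inside that region recursively. Theirs is the only proof for arbitrary
placements that we know of.

Amplify-and-forward relaying over several layers was studied by Borade,
Zheng, and Gallager~\cite{bzg}. Wagner and Wittneben~\cite{ww} showed
that extra relays per layer counteract the spreading of the singular
values of the end-to-end channel. Merzakreeva, L\'ev\^eque, and
\"Ozg\"ur~\cite{mlo} used coherent relaying over a sequence of clusters
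in line-of-sight networks at low signal-to-noise ratio.

\subsection{Our Contributions}

We replace the recursion of~\cite{ngs} by one chain of
amplify-and-forward hops. Three observations make this work. First, most
nodes of any admissible placement have many neighbors at every scale, and
such nodes can serve as hubs. Second, if each hop toward a hub has a
constant factor more receivers than simultaneous transmitters, its matrix
is well conditioned. The hub can then invert the whole incoming chain
and, by transposition, the whole outgoing chain. Third, one random sign
per hub and hop turns interference into zero-mean noise. It then suffices
to track a mean and a second moment.

We keep from~\cite{ngs} the idea of relaying through the dense part of
the network. Spatial re-use and bursty transmission are as
in~\cite{ozg,ngs}, and spreading traffic over all intermediate nodes goes
back to Valiant and Brebner~\cite{val}. The remaining tools are standard
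and are credited where they appear. The achievability proof uses no
result from any of these papers.

\subsection{Organization}

Sections~\ref{sec:model} and~\ref{sec:results} give the model and the
results. The scheme is defined in Section~\ref{sec:scheme} and analyzed
in Section~\ref{sec:analysis}, and Section~\ref{sec:proof} completes the
proof of the main theorem. Section~\ref{sec:converse}, which is
independent of that proof, treats the converse.
Sections~\ref{sec:discussion} and~\ref{sec:conclusions} compare the
argument with the original one and conclude.

\section{Model}
\label{sec:model}

The model is that of~\cite{ngs}. A set $V(n)$ of $n\geq2$ nodes lies in
$[0,\sqrt n]^2$. It has \emph{minimum separation} $r_{\min}\in(0,1)$,
meaning that the distance $r_{u,v}$ between distinct nodes is at least
$r_{\min}$. If each node $u$ transmits $x_u[t]$ in slot $t$, then node $v$
receives
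\begin{equation*}
    \sum_{u\neq v}h_{u,v}[t]x_u[t]+z_v[t],
    \qquad
    h_{u,v}[t]=r_{u,v}^{-\alpha/2}\exp(\sqrt{-1}\,\theta_{u,v}[t]).
\end{equation*}
Here $\alpha>2$, and the $z_v[t]$ are independent standard complex
Gaussians, independent of the phases. Each node has average power at most
$1$. The \emph{channel state} $\theta[t]=\{\theta_{u,v}[t]\}_{u,v}$ has
independent uniform entries and is known to all nodes at time $t$. The
process $\{\theta[t]\}_t$ is stationary and ergodic under \emph{fast
fading},\footnote{Ergodicity refers to the whole array. It is used in
this sense in the broadcast phase of~\cite{ngs}.} and constant under
\emph{slow fading}.

Traffic is given by a permutation $\pi$ of $V(n)$, with source $u$
sending to destination $\pi(u)$. We write $\rho^*(n)$ for the supremum of
the rates that all $n$ pairs can achieve together, with error probability
vanishing as the blocklength grows.

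The constants $K,K_1,K_2,\ldots$ depend only on $\alpha$ and $r_{\min}$,
and $K$ may change from line to line. For matrices, $\norm{\cdot}$ is the
operator norm and $\preceq$ is the positive semidefinite order. By
comparing areas, a disc of radius $r$ contains at most $(1+2r/s)^2$
points with mutual distances at least $s$. In particular, with
$K_1\defeq9/r_{\min}^2$,
\begin{equation}
    \label{eq:packing}
    \text{a disc of radius $r\geq1$ contains at most $K_1r^2$ nodes.}
\end{equation}

\section{Main Results}
\label{sec:results}

Let $\rhoLR(n)$ be the per-node rate of the \emph{linear relaying} scheme
constructed below.

\begin{theorem}
    \label{thm:main}
    Let $\alpha>2$, $r_{\min}\in(0,1)$, and $\delta\in[0,1/2)$. There is
    a function
    \begin{equation*}
        b_1(n)\geq n^{-O(\log^{\delta-1/2}(n))}
    \end{equation*}
    such that, under fast fading, for every $n$, every placement with
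    minimum separation $r_{\min}$, and every permutation $\pi$,
    \begin{equation*}
        \rho^*(n)\geq\rhoLR(n)\geq b_1(n)n^{1-\alpha/2}.
    \end{equation*}
    Under slow fading, the same bound holds for all $\pi$ simultaneously
    with probability at least
    \begin{equation*}
        1-\exp\Big(-2^{\Omega(\log^{1/2+\delta}(n))}\Big).
    \end{equation*}
\end{theorem}

For $\delta>0$ these are the bounds of the main theorem
of~\cite[Theorem~1]{ngs}, with linear relaying in place of hierarchical
relaying. The endpoint $\delta=0$, not included there, gives
$b_1(n)\geq2^{-O(\sqrt{\log n})}$.

The exponent $1-\alpha/2$ is optimal for $\alpha\leq3$
by~\cite[Theorem~2]{ngs}. For completeness we include a short proof of
this as well, with $\log^3(n)$ in place of the original $\log^6(n)$.

\begin{theorem}
    \label{thm:converse}
    Let $\alpha\in(2,3]$, fix a placement with minimum separation
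    $r_{\min}$, and choose $\pi$ uniformly at random. Under either fading
    model, $\rho^*(n)\leq K\log^3(n)n^{1-\alpha/2}$ with probability
    $1-o(1)$.
\end{theorem}

\section{Linear Relaying Scheme}
\label{sec:scheme}

The scheme operates in \emph{rounds}. A round carries $\ceil{n/2}$
uncoded symbols from each source to its destination, each through a
different hub. In this section and the next, the channel state is a fixed
array $\theta$. Coding and time variation enter only in
Section~\ref{sec:proof}.

We assume that $n$ exceeds a threshold depending on $\alpha$, $r_{\min}$,
and $\delta$. Below the threshold, time sharing between direct
transmissions gives rate $n^{-1}\log(1+(2n)^{-\alpha/2})$ in every channel
state, which suffices for Theorem~\ref{thm:main}.

\subsection{Construction}

Set $\varepsilon\defeq3^{-\alpha}/2$, $\kappa\defeq320/\varepsilon^2$, and
\begin{equation}
    \label{eq:parameters}
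    L\defeq\ceil{\log^{1/2-\delta}(n)},\qquad
    \gamma\defeq(2n)^{1/(2L)}=2^{\Theta(\log^{1/2+\delta}(n))},\qquad
    r_\ell\defeq\gamma^\ell.
\end{equation}
Then $L/\gamma\to0$, and $r_L$ is the diameter of the square. The layer
sizes are $m_0\defeq1$, $m_L\defeq n$, and
$m_\ell\defeq\ceil{r_\ell^2/\gamma}$ for $0<\ell<L$. They satisfy
\begin{equation}
    \label{eq:sizes}
    r_\ell^2/\gamma^3\leq m_{\ell-1}\leq m_\ell,\qquad 1\leq\ell\leq L.
\end{equation}

\subsubsection{Hubs and Layers}

Around each node $c$, consider the rings
\begin{equation*}
    R_\ell(c)\defeq\{u\in V(n):2r_{\ell-1}\leq r_{u,c}\leq r_\ell\},
    \qquad 1\leq\ell\leq L.
\end{equation*}
Call $c$ a \emph{hub} if $\abs{R_\ell(c)}\geq m_\ell$ for all $0<\ell<L$.
The \emph{layers} of a hub $c$ are $V_0(c)\defeq\{c\}$,
$V_L(c)\defeq R_L(c)$, and, for $0<\ell<L$, any set
$V_\ell(c)\subset R_\ell(c)$ of $m_\ell$ nodes. A node may belong to
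layers of many hubs, and it stores their symbols separately.

Assign to each pair $(u,\pi(u))$ a set of $\ceil{n/2}$ hubs $c$ with
$u,\pi(u)\in V_L(c)$. Lemma~\ref{lem:hubs} shows that this is possible.
At the start of a round, each $u\in V_L(c)$ holds one symbol $a_{u,c}$ for
hub $c$. It is an independent uniform sign if $c$ is assigned to the pair
of $u$, and zero otherwise. These signs will be the letters of a random
codeword.

\subsubsection{Hops}

A round consists of \emph{inward} hops from layer $\ell$ to layer
$\ell-1$ for $\ell=L,\ldots,1$, followed by \emph{outward} hops from layer
$\ell-1$ to layer $\ell$ for $\ell=1,\ldots,L$.

Fix $\ell$. Split each $V_\ell(c)$ into
$J_\ell\defeq\ceil{\kappa m_\ell/m_{\ell-1}}$ \emph{groups}, possibly
empty, of size at most $\ceil{m_{\ell-1}/\kappa}$. When the data of hub
$c$ is at layer $\ell$, each node of that layer holds $q_\ell$ symbols,
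where $q_L\defeq1$ and $q_{\ell-1}\defeq J_\ell q_\ell$. In either
direction, the hop takes $q_{\ell-1}$ slots per hub, indexed by pairs
$(j,i)$ with $j\leq J_\ell$ and $i\leq q_\ell$. In slot $(j,i)$:
\begin{itemize}
    \item \emph{Inward:} the nodes of group $j$ send their $i$-th
        symbols. Each node of $V_{\ell-1}(c)$ stores what it receives as
        its symbol $(j,i)$.
    \item \emph{Outward:} the nodes of $V_{\ell-1}(c)$ send their symbols
        $(j,i)$. Each node of group $j$ stores what it receives as its
        $i$-th symbol.
\end{itemize}

By~\eqref{eq:packing} and greedy coloring, the hubs can be divided into
at most $16K_1r_\ell^2$ \emph{classes} such that hubs in one class are
more than $4r_\ell$ apart. The classes take turns, and all hubs of a class
perform the hop simultaneously. In any slot, a node therefore works for
at most one hub, and it either sends or receives.

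For each hop and each hub $c$, draw a fresh uniform sign $s_c$, known to
all nodes. The transmitters of $c$ multiply their symbols by
$s_c\sqrt{P_\ell}$, where
\begin{equation*}
    P_\ell\defeq(r_\ell/2)^\alpha/m_{\ell-1},
\end{equation*}
and the receivers of $c$ multiply their observations by $s_c$. To equalize
path loss, each node $u$ of the outer layer $V_\ell(c)$ also multiplies
what it sends or receives by $(r_{u,c}/r_\ell)^{\alpha/2}\leq1$.

\subsubsection{Processing at the Hubs}

Let $\bm F_c$ and $\widetilde{\bm F}_c$ be the linear maps that the $L$
inward hops and the $L$ outward hops, respectively, would apply to the
symbols of $c$ if there were no noise and no other hubs. They do not
depend on the signs, since $s_c^2=1$. Let $\bm\Pi_c$ move coordinate $u$
to coordinate $\pi(u)$ for each pair to which $c$ is assigned, and discard
the other coordinates. Between the two phases, $c$ multiplies its $q_0$
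symbols by
\begin{equation}
    \label{eq:hub}
    \widetilde{\bm F}_c^{+}\,\bm\Pi_c\,\bm F_c^{+},
\end{equation}
where $(\cdot)^+$ is the pseudo-inverse. At the end of the round, $\pi(u)$
holds one symbol for each hub $c$ assigned to its pair. Call it
$y_{u,c}$.

\subsection{Achievable Rates}

The following outline is made precise in the next two sections. A round
lasts at most $K^L\gamma^3n$ slots and uses power at most
$K^L\gamma^3n^{\alpha/2-1}$ per slot. Each $y_{u,c}$ is an unbiased copy
of $a_{u,c}$ with second moment at most $K^L$. A pair thus gets $K^{-L}n$
bits per round. Once idle slots are added to meet the power constraint,
the rate is $K^{-L}\gamma^{-6}n^{1-\alpha/2}$. The choice
\eqref{eq:parameters} with $\delta=0$ balances the two loss factors.

\section{Analysis of the Linear Relaying Scheme}
\label{sec:analysis}

\subsection{Setting up Hubs}

\begin{lemma}
    \label{lem:hubs}
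    For any two nodes $u,u'$, at least $n/2$ hubs $c$ satisfy
    $u,u'\in R_L(c)$.
\end{lemma}
\begin{proof}
    Say that $c$ fails at level $\ell\in\{1,\ldots,L-1\}$ if
    $\abs{R_\ell(c)}<m_\ell$. By~\eqref{eq:packing}, the disc of radius
    $r_\ell$ around such a node contains at most
    $r_\ell^2/\gamma+4K_1r_{\ell-1}^2\leq2r_\ell^2/\gamma$ nodes. Cover
    the network by at most $8n/r_\ell^2$ squares of diameter $r_\ell$. A
    square containing a failing node lies inside that node's disc, so at
    most $16n/\gamma$ nodes fail at level $\ell$. In addition, at most
    $8K_1r_{L-1}^2=16K_1n/\gamma^2$ nodes are within $2r_{L-1}$ of $u$ or
    $u'$. Altogether we exclude at most
    $16Ln/\gamma+16K_1n/\gamma^2\leq n/2$ nodes.
\end{proof}

\subsection{Channel Matrices}

The only probabilistic fact we need about the phases is the following
instance of the standard net argument (see, e.g., \cite{ver}).

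\begin{lemma}
    \label{lem:matrix}
    Let $\bm X$ be an $m\times k$ matrix with $k\leq\ceil{m/\kappa}$,
    whose entries have fixed moduli at most $1$ and independent uniform
    phases. Then
    \begin{equation*}
        \norm{\bm X^\dagger\bm X-\E(\bm X^\dagger\bm X)}\leq\varepsilon m
    \end{equation*}
    with probability at least $1-2e^{-m/\kappa}$, and surely if $k\leq1$.
\end{lemma}
\begin{proof}
    For $k\leq1$ the matrix $\bm X^\dagger\bm X$ is deterministic. So let
    $k\geq2$, which forces $k\leq2m/\kappa$. Fix a unit vector $\bm w$.
    The variables $\xi_v\defeq\abs{(\bm{Xw})_v}^2$ are independent. With
    $b_j\defeq\abs{X_{v,j}w_j}^2$, averaging over the phases gives
    \begin{equation*}
        \E(\xi_v^p)
        =\sum_{p_1+\cdots+p_k=p}\binom{p}{p_1,\ldots,p_k}^2\prod_jb_j^{p_j}
        \leq p!\Big(\sum_jb_j\Big)^p\leq p!.
    \end{equation*}
    Hence $\E(e^{\lambda\xi_v})\leq1+\lambda\E(\xi_v)+2\lambda^2
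    \leq e^{\lambda\E(\xi_v)+2\lambda^2}$ for $\abs\lambda\leq1/2$. Put
    $\bm M\defeq\bm X^\dagger\bm X-\E(\bm X^\dagger\bm X)$, so that
    $\bm w^\dagger\bm{Mw}=\sum_v(\xi_v-\E(\xi_v))$. The Chernoff bound
    with $\lambda=\pm\varepsilon/8$ yields
    \begin{equation*}
        \Pp\big(\abs{\bm w^\dagger\bm{Mw}}>\varepsilon m/2\big)
        \leq2e^{-\varepsilon^2m/32}=2e^{-10m/\kappa}.
    \end{equation*}
    The unit sphere of $\mathbb C^k$ has a $1/4$-net with at most
    $9^{2k}\leq e^{9m/\kappa}$ points, and $\norm{\bm M}$ is at most twice
    the maximum of $\abs{\bm w^\dagger\bm{Mw}}$ over this net. A union
    bound finishes the proof.
\end{proof}

Consider a hop between layers $\ell$ and $\ell-1$, and hubs $c,c'$ of one
class. Including the scale factors but not the signs, the gain between
$u\in V_\ell(c)$ and $v\in V_{\ell-1}(c')$ has squared modulus
\begin{equation}
    \label{eq:gain}
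    \frac{1}{m_{\ell-1}}\Big(\frac{r_{u,c}}{2r_{u,v}}\Big)^\alpha
\end{equation}
in either direction. If $c'=c$, then $r_{v,c}\leq r_{u,c}/2$, so the ratio
in parentheses lies in $[1/3,1]$. If $c'\neq c$, then
$r_{u,v}\geq r_{c,c'}-2r_\ell\geq r_{c,c'}/2$, so the ratio is at most
$r_\ell/r_{c,c'}$. Accordingly, set $\beta_{c,c}\defeq1$ and
$\beta_{c,c'}\defeq(r_\ell/r_{c,c'})^\alpha$ for $c'\neq c$. At most
$(1+2^i)^2$ hubs of the class are within $2^{i+1}r_\ell$ of $c$. Since
$\alpha>2$, the sum over the class satisfies
\begin{equation}
    \label{eq:interference}
    \sum_{c'}\beta_{c,c'}
    \leq1+\sum_{i\geq2}(1+2^i)^22^{-i\alpha}\defeq K_2<\infty.
\end{equation}

A \emph{block} is the matrix $\bm B$ of these gains, for one direction,
with rows indexed by $V_{\ell-1}(c')$ and columns indexed by one group of
$V_\ell(c)$. An inward slot acts by blocks, and an outward slot acts by
their transposes. Call the state $\theta$ \emph{good} if all blocks of all
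hops satisfy
\begin{equation}
    \label{eq:good}
    \norm{\bm B}^2\leq2\beta_{c,c'},
    \qquad\text{and}\qquad
    \bm B^\dagger\bm B\succeq\varepsilon\bm I\quad\text{if $c'=c$}.
\end{equation}
The set $\Theta$ of good states is a closed subset of a torus, and it does
not depend on $\pi$.

\begin{lemma}
    \label{lem:good}
    $\Pp(\theta\notin\Theta)\leq8\kappa Ln^3e^{-\gamma/\kappa}
    \leq\exp\big(-2^{\Omega(\log^{1/2+\delta}(n))}\big)$.
\end{lemma}
\begin{proof}
    Apply Lemma~\ref{lem:matrix} with $m=m_{\ell-1}$ and
    $\bm X=(m/\beta_{c,c'})^{1/2}\bm B$. The matrix
    $\E(\bm X^\dagger\bm X)$ is diagonal. By~\eqref{eq:gain}, its diagonal
    entries are at most $m$, and they are at least
    $3^{-\alpha}m=2\varepsilon m$ if $c'=c$. So the conclusion of
    Lemma~\ref{lem:matrix} implies~\eqref{eq:good}. For $\ell=1$ it holds
    surely, and for $\ell\geq2$ we have $m\geq\gamma$. Finally, there are
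    at most $2L\cdot n^2\cdot2\kappa n$ blocks.
\end{proof}

\subsection{One Round}

\begin{lemma}
    \label{lem:round}
    There are $\sigma\leq K^L$ and $T\leq K^L\gamma^6n^{\alpha/2}$ such
    that, for every $\theta\in\Theta$, every source $u$, and every hub $c$
    assigned to its pair,
    \begin{equation*}
        \E(a_{u,c}\,y_{u,c})=1,\qquad\E(\abs{y_{u,c}}^2)\leq\sigma.
    \end{equation*}
    The round lasts at most $T$ slots, and the expected energy spent by
    each node is at most $T$.
\end{lemma}
\begin{proof}
    Consider one hop, in either direction. Let $\bm x_c$ and $\bm x_c'$
    be the vectors of all symbols of hub $c$ before and after it. Then
    \begin{equation*}
        \bm x_c'=\sum_{c'}s_cs_{c'}\bm G_{c,c'}\bm x_{c'}+s_c\bm z_c,
    \end{equation*}
    where $c'$ ranges over the class of $c$, and $\bm z_c$ is fresh
    zero-mean noise with covariance at most $\bm I$. Up to the order of
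    the coordinates, $\bm G_{c,c'}$ is block diagonal, with one block or
    transposed block per slot. Thus
    $\norm{\bm G_{c,c'}}^2\leq2\beta_{c,c'}$.

    For fixed $c$, the variables $s_cs_{c'}$ are orthonormal, have mean
    zero unless $c'=c$, and are independent of the past. Therefore
    \begin{align}
        \E(\bm x_c'\mid\text{past})&=\bm G_{c,c}\bm x_c,
        \label{eq:mean}\\
        \E(\bm x_c'\bm x_c'^\dagger)
        &\preceq\sum_{c'}\bm G_{c,c'}\E(\bm x_{c'}\bm x_{c'}^\dagger)
        \bm G_{c,c'}^\dagger+\bm I.
        \label{eq:moment}
    \end{align}

    The matrices $\bm F_c$ and $\widetilde{\bm F}_c$ are the products of
    the $\bm G_{c,c}$ over the inward and the outward hops.
    By~\eqref{eq:good}, neither $\bm F_c$ nor $\widetilde{\bm F}_c^T$
    shrinks any vector below $\varepsilon^{L/2}$ times its length. Hence
    $\bm F_c^+\bm F_c=\bm I$ and
    $\widetilde{\bm F}_c\widetilde{\bm F}_c^+=\bm I$, and the matrix
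    \eqref{eq:hub} has norm at most $\varepsilon^{-L}$. Write
    $\bm a_c\defeq\{a_{u,c}\}_u$. By~\eqref{eq:mean}, the mean of the final
    vector of hub $c$, given all the inputs, is
    \begin{equation*}
        \widetilde{\bm F}_c\big(\widetilde{\bm F}_c^+\bm\Pi_c\bm F_c^+\big)
        \bm F_c\bm a_c=\bm\Pi_c\bm a_c.
    \end{equation*}
    This proves $\E(a_{u,c}y_{u,c})=1$.

    Initially $\E(\bm a_c\bm a_c^\dagger)\preceq\bm I$. Suppose that
    $\E(\bm x_c\bm x_c^\dagger)\preceq\tau\bm I$ for all $c$, with
    $\tau\geq1$. By~\eqref{eq:moment} and~\eqref{eq:interference}, a hop
    preserves this bound with $\tau$ replaced by $(2K_2+1)\tau$. The
    operation at the hubs preserves it with $\tau$ replaced by
    $\varepsilon^{-2L}\tau$. So every symbol stored during the round has
    second moment at most $\sigma\defeq((2K_2+1)/\varepsilon)^{2L}$.

    It remains to count slots and energy. Since
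    $J_\ell\leq2\kappa m_\ell/m_{\ell-1}$, we have
    $m_\ell q_\ell\leq(2\kappa)^Ln$ for all $\ell$. By~\eqref{eq:sizes},
    each of the $2L$ hops lasts at most
    \begin{equation*}
        16K_1r_\ell^2q_{\ell-1}
        \leq16K_1\gamma^3m_{\ell-1}q_{\ell-1}
        \leq16K_1(2\kappa)^L\gamma^3n
    \end{equation*}
    slots. In each slot a node spends expected energy at most
    \begin{equation*}
        \sigma P_\ell\leq\sigma\gamma^3r_\ell^{\alpha-2}
        \leq\sigma\gamma^3(2n)^{\alpha/2-1}.
    \end{equation*}
    Take $T$ to be $2L$ times the product of these two bounds.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We now fix $n$ and code over many rounds, letting the blocklength $t$ tend
to infinity.

\subsection{Fast Fading}

As in~\cite{gv} and in the broadcast phase of~\cite{ngs}, we collect slots
with similar channel states. Suppose that the round designed for
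$\theta\in\Theta$ is run over slots with other states. Its second moments
are continuous functions of those states. By Lemma~\ref{lem:round},
$\theta$ therefore has an open neighborhood $U_\theta$ such that, whenever
all the states lie in $U_\theta$,
\begin{equation}
    \label{eq:robust}
    \E(a_{u,c}\re y_{u,c})\geq1/2,\qquad
    \E(\abs{y_{u,c}}^2)\leq2\sigma,\qquad
    \E(\text{energy of any node})\leq2T.
\end{equation}
By compactness, $\Theta$ splits into finitely many measurable cells
$\Theta_i\subset U_{\theta_i}$. Their probabilities $p_i$ sum to at least
$1/2$ by Lemma~\ref{lem:good}.

Schedule $N_i\defeq\floor{p_it/(4T)}$ rounds designed for $\theta_i$. In a
slot whose state lies in $\Theta_i$, the network executes the next
unfinished slot of these rounds, if there is one. Otherwise it is silent.
This rule uses only the current state. By the ergodic theorem, all rounds
finish within $t$ slots with probability tending to one. For large $t$,
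their number $N\defeq\sum_iN_i$ satisfies $t/(9T)\leq N\leq t/(4T)$.

Each source has $M\defeq N\ceil{n/2}$ input symbols. Give it an
independent codebook of $\floor{e^{M/(100\sigma)}}$ words, each made of $M$
independent uniform signs. The source sends its word $a_1,\ldots,a_M$, and
the destination obtains outputs with real parts $\hat y_1,\ldots,\hat y_M$.
It looks for a unique word whose inner product with $\hat{\bm y}$ exceeds
$M/4$ (a form of nearest-neighbor decoding~\cite{lap}).

Condition on the messages and on a fading sequence for which all rounds
finish. The rounds are then independent. Their symbols have fourth moments
bounded uniformly in $t$ and in the fading sequence, being linear in signs
and Gaussian noise with bounded coefficients. By~\eqref{eq:robust} and
Chebyshev's inequality, with probability tending to one, every node spends
energy at most $t$ and every pair has
\begin{equation*}
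    \sum_ja_j\hat y_j>M/4,\qquad\sum_j\hat y_j^2\leq3\sigma M.
\end{equation*}
Any other word of the codebook is independent of $\hat{\bm y}$. Given such
a $\hat{\bm y}$, Hoeffding's inequality shows that this word passes the
test with probability at most
\begin{equation*}
    \exp\Big(-\frac{(M/4)^2}{6\sigma M}\Big)=e^{-M/(96\sigma)}.
\end{equation*}
By the union bound, the error probability tends to zero.

To enforce the power constraint, let a node fall silent rather than exceed
energy $t$. This changes the outcome with vanishing probability. Then fix
codebooks and signs $s_c$ that do at least as well as the average. The
resulting deterministic codes show that
\begin{equation*}
    \rhoLR(n)\geq\liminf_{t\to\infty}\frac{M}{100\sigma t}
    \geq\frac{n}{1800\sigma T}
    \geq K^{-L}\gamma^{-6}n^{1-\alpha/2}.
\end{equation*}
By~\eqref{eq:parameters},
$K^{L}\gamma^{6}=2^{O(\log^{1/2+\delta}(n))}
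=n^{O(\log^{\delta-1/2}(n))}$, as required.

\subsection{Slow Fading}

If the realized state $\theta$ is good, the same code applies with the
single cell $\{\theta\}$ and $p_1=1$. Lemma~\ref{lem:good} gives the stated
probability, and the event $\theta\in\Theta$ is the same for all $\pi$.
This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem~\ref{thm:converse}}
\label{sec:converse}

We use a cut-set bound with normalized channel gains, following~\cite{ozg},
and one standard inequality~\cite[Theorem~1.5]{tro}: for fixed
$d_1\times d_2$ matrices $\bm A_k$ and independent uniform signs $s_k$,
\begin{equation}
    \label{eq:tropp}
    \Pp\Big(\Big\lVert\sum_ks_k\bm A_k\Big\rVert\geq x\Big)
    \leq(d_1+d_2)e^{-x^2/(2\nu)},
\end{equation}
where $\nu$ is the larger of $\norm{\sum_k\bm A_k\bm A_k^\dagger}$ and
$\norm{\sum_k\bm A_k^\dagger\bm A_k}$.

Let $S$ consist of the $\floor{n/2}$ leftmost nodes, and choose a vertical
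line weakly separating $S$ from the other nodes. The number of sources in
$S$ with destination outside $S$ is hypergeometric, and it is at least
$n/5$ with probability $1-o(1)$. Let $\bm H$ be the channel matrix from $S$
to its complement. Under fast fading, the cut-set bound then gives
\begin{equation}
    \label{eq:cutset}
    \frac n5\rho^*(n)\leq\sup_{\bm Q}
    \E\big(\log\det(\bm I+\bm{HQH}^\dagger)\big),
\end{equation}
where $\bm Q=\bm Q(\theta)\succeq0$ and $\E(q_{u,u})\leq1$ for all $u$.
Under slow fading the same holds without the expectations.

Let $d_u$ be one plus the distance from $u\in S$ to the line, and write
$\bm H=\widetilde{\bm H}\bm D$ with
$\bm D\defeq\operatorname{diag}(d_u^{1-\alpha/2})$. A vertical strip of
unit width contains at most $K\sqrt n$ nodes, so for $\alpha\leq3$,
\begin{equation*}
    \tr(\bm D^2)\leq K\sqrt n\sum_{1\leq j\leq\sqrt n+1}j^{2-\alpha}
    \leq K\log(n)n^{2-\alpha/2}.
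\end{equation*}
For $u\in S$ and $v\notin S$ we have $r_{u,v}\geq r_{\min}d_u/2$, and hence
$\abs{\tilde h_{u,v}}^2\leq Kr_{u,v}^{-2}$. By~\eqref{eq:packing}, every
row and column of $\widetilde{\bm H}$ has squared norm at most $K\log(n)$.
Multiplying the entries by independent signs does not change the law of
$\widetilde{\bm H}$. So~\eqref{eq:tropp}, with one term per entry, shows
that $\norm{\widetilde{\bm H}}^2\leq K\log^2(n)$ outside an event
$\mathcal E$ of probability $p\leq n^{-2}$.

Outside $\mathcal E$, the logarithm in~\eqref{eq:cutset} is at most
$K\norm{\widetilde{\bm H}}^2\tr(\bm{DQD})$, which contributes at most
$K\log^3(n)n^{2-\alpha/2}$. This settles slow fading. On $\mathcal E$, the
logarithm is at most $n\log(1+Kn^2\tr\bm Q)$. Under fast fading, Jensen's
inequality bounds this contribution by $pn\log(1+Kn^3/p)=O(1)$. Dividing
by $n/5$ proves the theorem.\qed

\section{Discussion}
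\label{sec:discussion}

\subsection{Comparison with~\cite{ngs}}

The original proof solves a new communication problem inside every relay
region. It therefore needs a decomposition of the traffic into schedules
at each level, a coding theorem for quantized channels, separate mutual
information estimates for multiple access and broadcast, and a noise model
that is preserved by the recursion. For slow fading it needs a second
scheduling lemma and a conditional independence argument across relay
regions.

None of these steps occurs here. The relays of a hub need not be hubs
themselves, so the geometry is settled by one counting argument. The two
directions differ by a transposition. Interference is handled
by~\eqref{eq:mean} and~\eqref{eq:moment}, coding is done once, end to end,
and slow fading is the one-cell case of fast fading.

\subsection{Channel Knowledge}

The proof uses the full channel state information granted by the model.
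It is remarked in~\cite{ngs} that two bits per phase suffice for
hierarchical relaying. We make no such claim for linear relaying, since
the cells in Section~\ref{sec:proof} may be much finer. We have also not
revisited the results of~\cite{ngs} on adversarial and partially regular
placements for $\alpha>3$.

\section{Conclusions}
\label{sec:conclusions}

Linear operations at the relays suffice to achieve per-node rate
$n^{1-\alpha/2-o(1)}$ for every placement with minimum separation, under
fast or slow fading. Each hop costs a constant factor in noise and
bandwidth, while the ratio $\gamma$ between successive scales costs a
fixed power of $\gamma$ only once. Balancing these two costs gives the
loss factor $2^{O(\sqrt{\log n})}$.

\end{document}
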